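\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Le}{\mathcal L^2}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\begin{document}

\title[Weak-$*$ limits of planar BV homeomorphisms]{Classification of weak-$*$ limits of planar BV homeomorphisms}
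\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weak-$*$ limits of planar $BV$ homeomorphisms which are the identity on the boundary of a square. A map is such a limit if and only if curves of integrable length can be inserted between its two traces on some rectifiable set so that a no-crossing condition holds. The same curves give an exact formula for the relaxation, on homeomorphisms, of every coercive frame-indifferent quasiconvex energy with linear growth: it is the usual $BV$ energy plus a surface term. The classifications of strict and area-strict limits by Campbell, Kauranen and Radici correspond to the case in which this term vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Non-interpenetration of matter leads one to minimize elastic energies among homeomorphisms. A minimizing sequence need not converge to a homeomorphism, so one has to know what its limit can be. For planar Sobolev maps there is a complete answer. Iwaniec and Onninen \cite{IO} treated $W^{1,p}$ with $p\geq2$, where the limits are monotone maps. De Philippis and Pratelli \cite{PP} showed that for every $p\geq 1$ the weak and the strong limits are the maps satisfying a \emph{no-crossing} condition: their restrictions to grids can be made injective by arbitrarily small uniform perturbations. Further equivalent conditions were found by Campbell \cite{C}.

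For energies with linear growth the natural space is $BV$, and the limits may have fractures. Strict limits of planar $BV$ homeomorphisms were first studied in \cite{CHKR}. In \cite{CKR1} Campbell, Kauranen and Radici introduced the \emph{no-crossing BV} (NCBV) condition, in which every jump of $f$ along a grid is bridged by a straight segment. They proved that it holds exactly when $f$ is a limit of homeomorphisms $f_k$ with
\begin{equation}\label{manhattan}
(|D_1f_k|+|D_2f_k|)(Q)\longrightarrow(|D_1f|+|D_2f|)(Q).
\end{equation}
In \cite{CKR2} they improved \eqref{manhattan} to area-strict convergence.

These theorems concern sequences which lose no variation in the limit. An energy bound gives only weak-$*$ convergence, and the class of weak-$*$ limits is strictly larger (see Example~\ref{twist}). Petr \cite{Pe} has recently shown that the Jacobian of such a limit cannot change sign, but we know of no characterization of the class. In this paper we give one, and we compute the least energy needed to approximate each of its members.

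Let $Q=[-1,1]^2$. We write $\B$ for the set of $f\in BV_{\rm loc}(\R^2,\R^2)$ which map $Q$ into $Q$ and are the identity outside $Q$, and $\Hom$ for the set of homeomorphisms in $\B$. By a \emph{diffeomorphism} we mean an element of $\Hom\cap W^{1,1}_{\rm loc}$ which is a smooth diffeomorphism of the interior of $Q$. Weak-$*$ convergence means $L^1$ convergence together with $\sup_k|Df_k|(Q)<\infty$.

We call $F:\R^{2\times2}\to\R$ \emph{admissible} if it is quasiconvex, $0\leq F(\xi)\leq C(1+|\xi|)$, and $F(O\xi)=F(\xi)$ for all $O\in SO(2)$. Examples are $|\xi|$, $\sqrt{1+|\xi|^2}$ and the integrand $|\xi e_1|+|\xi e_2|$ of \eqref{manhattan}. We put $F^\infty(\xi)=\limsup_{t\to\infty}F(t\xi)/t$ and $\psi_F(\nu)=F^\infty(e_1\otimes\nu)$. The usual energy of $f\in\B$ is
\[
E_F(f)=\int_QF(\nabla f)\,dx+\int_QF^\infty\Big(\frac{dD^sf}{d|D^sf|}\Big)\,d|D^sf|.
\]
Since $Q$ is closed, it includes the jumps of $f$ on $\partial Q$.

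A \emph{filling} of $f$ consists of a rectifiable set $\Sigma$ with normal $\nu$, which contains the jump set of $f$ and may be larger, and of curves $\gamma_x$, $x\in\Sigma$, joining the traces $f^-(x)$ and $f^+(x)$. The lengths $\ell(\gamma_x)$ are required to be integrable on $\Sigma$. The energy of the filling is
\begin{equation}\label{energy}
E_F(f,\gamma)=E_F(f)+\int_\Sigma\psi_F(\nu)\big(\ell(\gamma_x)-|f^+(x)-f^-(x)|\big)\,d\Ha(x).
\end{equation}
A filling satisfies the NCBV condition if the restriction of $f$ to almost every grid of horizontal and vertical lines, completed by the curves $\gamma_x$, is a uniform limit of embeddings (see Definitions~\ref{deffilling} and~\ref{defNC}). The \emph{straight filling} is the one made of segments on the jump set. For it, this is the condition of \cite{CKR1}, up to the treatment of the boundary. We prove the following.

\begin{thm}\label{main}
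A map $f\in\B$ is a weak-$*$ limit of maps in $\Hom$ if and only if it has a filling which satisfies the NCBV condition. More precisely:
\begin{enumerate}
\item[(i)] If the filling $(\Sigma,\gamma)$ satisfies the NCBV condition, then there are diffeomorphisms $f_k$ converging weakly-$*$ to $f$ such that $Df_k\to\nabla f$ almost everywhere and
\[
\limsup_{k\to\infty}E_F(f_k)\leq E_F(f,\gamma)\qquad\text{for every admissible }F.
\]
\item[(ii)] If $f_k\in\Hom$ converge weakly-$*$ to $f$, then there are a subsequence and a filling $(\Sigma,\gamma)$ satisfying the NCBV condition such that, along this subsequence,
\[
\liminf_{k\to\infty}E_F(f_k)\geq E_F(f,\gamma)\qquad\text{for every admissible }F.
\]
\end{enumerate}
\end{thm}

Thus a weakly-$*$ convergent sequence of homeomorphisms can always be replaced by diffeomorphisms whose gradients converge almost everywhere, with no asymptotic increase in any admissible energy. The only loss of energy which injectivity can force takes place on a rectifiable set.

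\begin{corollary}\label{relax}
Let $F$ be admissible and assume that $F(\xi)\geq c|\xi|-C$ with $c>0$. Then for every $f\in\B$
\[
\inf\Big\{\liminf_{k\to\infty}E_F(f_k):f_k\in\Hom,\ f_k\to f\text{ in }L^1\Big\}
=\min\big\{E_F(f,\gamma):(\Sigma,\gamma)\text{ is NCBV}\big\},
\]
where $\min\emptyset=\infty$. The infimum does not change if the $f_k$ are required to be diffeomorphisms.
\end{corollary}

\begin{corollary}\label{strict}
For $f\in\B$ the following are equivalent.
\begin{enumerate}
\item[(a)] The straight filling of $f$ satisfies the NCBV condition.
\item[(b)] There are diffeomorphisms converging to $f$ area-strictly, that is, weakly-$*$ and with $E_F(f_k)\to E_F(f)$ for $F(\xi)=\sqrt{1+|\xi|^2}$.
\item[(c)] There are $f_k\in\Hom$ converging weakly-$*$ to $f$ with $E_F(f_k)\to E_F(f)$ for at least one admissible $F$ such that $\psi_F$ is a norm.
\item[(d)] There are $f_k\in\Hom$ converging weakly-$*$ to $f$ such that $|Df_k|$ converges weakly-$*$ to a measure $\mu$ with $\mu(\Lambda)=|Df|(\Lambda)$ for every rectifiable curve $\Lambda$.
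\end{enumerate}
\end{corollary}

With $F(\xi)=|\xi e_1|+|\xi e_2|$, the equivalence of (a) and (c) is the main theorem of \cite{CKR1}, and their equivalence with (b) is due to \cite{CKR2}. We do not use these two theorems. Condition (d) allows arbitrary oscillations, and arbitrary concentrations which do not charge curves. For example, if $f\in W^{1,1}_{\rm loc}$ and $\mu$ vanishes on rectifiable curves, then $f$ is a strong $W^{1,1}$ limit of diffeomorphisms. In \cite[Theorem B]{PP} this conclusion was obtained for equi-integrable gradients.

Let us describe the proof. The main new point is the construction of the filling in (ii). The level sets of the components of $f_k$ are arcs, and countably many limits of such arcs form a set $\Sigma$ away from which $f_k$ has small oscillation. At a point $x\in\Sigma$ we take a thin rectangle $S$ lying along $\Sigma$, and a shortest path in $f_k(S)$ between the images of the two long sides. The curve $\gamma_x$ is a limit of these paths. They are no longer than the image of any segment crossing $S$, which gives the lower bound. They also stay inside $f_k(S)$, so they can be substituted for the image of a grid line without destroying injectivity. Completing jumps by curves is a familiar idea when there is no injectivity constraint; see the graph completions of \cite{BR} and the liftings of \cite{RS}.

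For (i) we combine the arrival grids of \cite{PP}, the guidelines of \cite{CKR1}, and the extension theorems of \cite{HP,PR1,CKR3}. As in \cite{CKR2}, Alberti's theorem selects the directions in which the singular cells are extended. Sharp estimates need oblique guidelines, whereas NCBV speaks only of horizontal and vertical lines. We therefore run the construction twice. The first run gives a bounded sequence of homeomorphisms. The argument for (ii) turns this sequence into a filling with curves no longer than the original ones, which is no-crossing in all directions. The second run starts from this filling.

Section 2 contains the tools that we quote and some of their consequences. In Section 3 we define fillings and the NCBV condition and show how to straighten an embedded grid. Theorem~\ref{main} and its corollaries are proved in Section 4.

\section{Preliminaries}

Matrices carry the Euclidean norm, $|E|$ is the Lebesgue measure of $E$, and $Q_\lambda=\lambda Q$. An embedding is a continuous injective map. Piecewise linear and piecewise affine maps have finitely many pieces. For $BV$ maps we follow \cite{AFP} and use the precise representative. We write $J_f$ for the jump set and $D^cf$ for the Cantor part of $Df$.

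\subsection{Admissible integrands}

An admissible $F$ is convex along rank-one lines and has linear growth, hence it is Lipschitz. We call $F$ \emph{normalized} if it is $1$-Lipschitz and $F(0)\leq1$. Every admissible integrand is a positive multiple of a normalized one.

\begin{lemma}\label{integrand}
Let $F$ be normalized. Then $\psi=\psi_F$ is a seminorm, $\psi(n)\leq|n|$ and $F^\infty(a\otimes n)=|a|\psi(n)$. Moreover:
\begin{enumerate}
\item[(a)] $F(\xi)\leq1+\psi(v)|\xi v|+|\xi w|$ for every orthonormal basis $v,w$.
\item[(b)] For every unit vector $\nu$ there is $v$ with $|v|\leq1$ and $v\cdot\nu=\psi(\nu)$ such that, for every $\eta>0$ and a suitable constant $C_\eta$,
\[
|\xi v|\leq F(\xi)+\eta|\xi|+2|\det\xi|^{1/2}+C_\eta\qquad\text{for all }\xi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $n\mapsto F(e_1\otimes n)$ is convex, even and $1$-Lipschitz, and $\psi$ is its recession function. Also $F(a\otimes n)=F(e_1\otimes|a|n)\leq F(0)+|a|\psi(n)$. This gives the first claims, and (a) follows by writing $\xi=\xi v\otimes v+\xi w\otimes w$.

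For (b) choose $v$ with $v\cdot\nu=\psi(\nu)$ and $|v\cdot n|\leq\psi(n)$ for all $n$. The convergence $F(te_1\otimes n)/t\to\psi(n)$ is uniform for $|n|=1$, so $|a|\psi(n)\leq F(a\otimes n)+\eta|a|+C_\eta$ for such $n$. By the singular value decomposition, $\xi=a\otimes n+\xi'$ with $|n|=1$, $|a|\leq|\xi|$ and $|\xi'|\leq|\det\xi|^{1/2}$. Hence
\[
|\xi v|\leq|a|\psi(n)+|\xi'|\leq F(\xi)+\eta|\xi|+C_\eta+2|\xi'|.\qedhere
\]
\end{proof}

We use Alberti's theorem \cite{A}, by which $dD^sf/d|D^sf|$ has rank one $|D^sf|$-almost everywhere, and the following lower semicontinuity theorem.

\begin{thm}[Ambrosio and Dal Maso \cite{ADM}]\label{ADM}
Let $F$ be quasiconvex with $0\leq F(\xi)\leq C(1+|\xi|)$ and let $U$ be a disc. If $f_k\in W^{1,1}(U,\R^2)$ converge in $L^1$ to $f\in BV(U,\R^2)$, then
\[
\int_UF(\nabla f)\,dx+\int_UF^\infty\Big(\frac{dD^sf}{d|D^sf|}\Big)\,d|D^sf|\leq\liminf_{k\to\infty}\int_UF(Df_k)\,dx.
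\]
\end{thm}

\subsection{Homeomorphic extensions}

Let $R$ be a convex polygon and $\varphi:\partial R\to\R^2$ a piecewise linear embedding. Let $P$ be the closed polygon bounded by $\varphi(\partial R)$ and $d_P$ the geodesic distance in $P$. For a unit vector $u$ we set
\[
\Psi_u(\varphi)=\int d_P\big(\varphi(p_t),\varphi(q_t)\big)\,dt,
\]
where $[p_t,q_t]=R\cap\{x\cdot u^\perp=t\}$ and we integrate over those $t$ for which the line meets the interior of $R$. The next theorem goes back to \cite{PR1} in the case of rectangles and coordinate directions.

\begin{thm}[{\cite[Theorem 1.2]{CKR3}}]\label{minext}
For every orthonormal basis $v,w$ and every $\eps>0$, the map $\varphi$ extends to a piecewise affine homeomorphism $h:R\to P$ with
\[
\int_R|Dh\,u|\,dx\leq\Psi_u(\varphi)+\eps\qquad\text{for }u=v\text{ and }u=w.
\]
\end{thm}

Since $d_P\leq\ell(\varphi)/2$ on $\partial P$, there is in particular an extension with
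\begin{equation}\label{crude}
\int_R|Dh|\,dx\leq2\,\ell(\varphi)\diam R.
\end{equation}
Below, $\tau$ is the unit tangent of the boundary.

\begin{thm}[{\cite[Theorem 3.1]{HP}}]\label{degenerate}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $R$ be a unit square, not necessarily parallel to the axes, let $A=e_1\otimes e_1$, and let $\varphi:\partial R\to\R^2$ be a piecewise linear embedding with $\int_{\partial R}|\partial_\tau\varphi-A\tau|\,d\Ha\leq\delta$. Then $\varphi$ extends to a piecewise affine homeomorphism $h$ with $\int_R|Dh-A|\,dx\leq\eps$.
\end{thm}

We shall also use the main result of \cite{HP}, Theorem 1.1 there, in the following form: a piecewise affine map in $\Hom$ is a $W^{1,1}(Q)$ limit of diffeomorphisms.

\begin{lemma}\label{glue}
Let a convex polygon $\Pi$ be tiled by finitely many convex polygons and let $\Gamma$ be the union of their boundaries. Let $\varphi$ be an embedding of $\Gamma$ into the closed region bounded by $\varphi(\partial\Pi)$. If $\varphi|_{\partial T}$ is extended to an embedding of $T$ for each tile $T$, then the resulting map is a homeomorphism of $\Pi$ onto that region.
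\end{lemma}

\begin{proof}
Let $U_T$ be the open region bounded by $\varphi(\partial T)$. It does not meet $\varphi(\partial\Pi)$. Given $p\in\Gamma\setminus\partial T$, take a linear function $\chi$ which is constant on no edge of $\Gamma$ and satisfies $\chi(p)>\max_T\chi$. As the tiles are convex, $\chi$ increases along some edge leaving any given interior vertex. So $p$ can be joined to $\partial\Pi$ in $\Gamma\setminus T$, and therefore $\varphi(p)\notin U_T$. Hence the sets $U_T$ are components of $\R^2\setminus\varphi(\Gamma)$. They are distinct because their boundaries are. The glued map is thus an embedding of $\Pi$, and its image is the region bounded by $\varphi(\partial\Pi)$.
\end{proof}

Let $\M_m$ be the set of matrices whose singular values belong to $\{0\}\cup[1/m,m]$.

\begin{lemma}\label{affine}
For all $m\geq1$ and $\eps>0$ there is $\delta_0>0$ with the following property. Let $R$ be a rectangle with side lengths in $[r/2,3r/2]$, let $A\in\M_m$, and let $\varphi:\partial R\to\R^2$ be a piecewise linear embedding with $\int_{\partial R}|\partial_\tau\varphi-A\tau|\,d\Ha\leq\delta_0r$. Then $\varphi$ extends to a piecewise affine homeomorphism $h$ with $\int_R|Dh-A|\,dx\leq\eps r^2$.
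\end{lemma}

\begin{proof}
After an affine change of variables and a scaling we may assume that $R=Q$. For $A=0$ we use \eqref{crude}. If $A$ has rank one, we rotate the domain and the target, rescale, and use Theorem~\ref{degenerate}. If $A$ is invertible, we compose with $A^{-1}$ and a translation. All these reductions change the constants by factors depending only on $m$. We are left with the case where $A$ is the identity matrix $I$, $|\varphi(p)-p|\leq\delta_0$ on $\partial Q$, and $\ell(\varphi)\leq8+\delta_0$.

Let $\eta=2/N$ with $N$ large and suppose that $\delta_0\leq\eta/100$. Divide $\partial Q$ into segments of length $\eta$ by points $p_1,\dots,p_{4N}$, the corners included. The square $(1-\eta)Q$ lies inside the curve $\varphi(\partial Q)$. Let $\varphi(q_j)$ be the first point of this curve on the ray from $0$ through $p_j$. Then $|\varphi(q_j)-p_j|\leq2\delta_0$ and $|q_j-p_j|\leq3\delta_0$. The segments $[(1-\eta)p_j,q_j]$ are therefore almost radial, and they cut $Q\setminus(1-\eta)Q$ into $4N$ convex polygons of diameter at most $C\eta$.

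Let $h$ be the identity on $(1-\eta)Q$, and let it map $[(1-\eta)p_j,q_j]$ affinely onto the radial segment $[(1-\eta)p_j,\varphi(q_j)]$. Extend it to the $4N$ polygons by \eqref{crude}. By Lemma~\ref{glue} we get a homeomorphism. The images of the boundaries of these polygons have total length at most $C$, so $\int_Q|Dh-I|\leq C\eta$.
\end{proof}

\section{The NCBV property for fillings}

\begin{definition}[Fillings]\label{deffilling}
Let $f\in\B$. Let $\Sigma\subset Q$ be a countably $\Ha$-rectifiable Borel set containing $J_f$, let $\nu$ be a Borel unit normal to $\Sigma$, and let $f^\pm$ be the traces of $f$ on the sides of $\Sigma$ to which $\pm\nu$ points. Suppose that for $\Ha$-almost every $x\in\Sigma$ we have a Lipschitz curve $\gamma_x:[0,1]\to Q$ from $f^-(x)$ to $f^+(x)$, that $x\mapsto\gamma_x\in C([0,1],\R^2)$ is Borel, and that $\int_\Sigma\ell(\gamma_x)\,d\Ha<\infty$. Then $(\Sigma,\gamma)$ is a \emph{filling} of $f$.
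\end{definition}

Fix a filling and put
\[
V^s=|D^cf|+\ell(\gamma_x)\,\Ha\res\Sigma.
\]
Recall that $|D^cf|(\Sigma)=0$. By Alberti's theorem there is a Borel field $n$ of unit vectors such that $n=\nu$ on $\Sigma$ and $D^cf=(a\otimes n)|D^cf|$ with $|a|=1$. Then \eqref{energy} becomes
\begin{equation}\label{energy2}
E_F(f,\gamma)=\int_QF(\nabla f)\,dx+\int_Q\psi_F(n)\,dV^s.
\end{equation}
For a unit vector $u$ we define $V_u=|\nabla f\,u|\,\Le+|n\cdot u|\,V^s$.

By the slicing theory of $BV$ maps \cite[Section 3.11]{AFP} and the area formula on $\Sigma$, almost every line $L$ parallel to $u$ is \emph{good} in the following sense.
\begin{itemize}
\item The map $f|_L$ is locally $BV$ and is continuous at the points of $L\setminus\Sigma$. The absolutely continuous part of its derivative has density $\nabla f\,u$.
\item The set $L\cap\Sigma$ is countable and $\sum_{x\in L\cap\Sigma}\ell(\gamma_x)<\infty$.
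\item At each $x\in L\cap\Sigma$ we have $\nu(x)\cdot u\neq0$, and the one-sided limits of $f|_L$ are $f^\pm(x)$, in the order given by the sign of $\nu(x)\cdot u$.
\end{itemize}
On a good line we consider the measures
\[
V_L^s=|D^c(f|_L)|+\sum_{x\in L\cap\Sigma}\ell(\gamma_x)\delta_x,\qquad V_L=|\nabla f\,u|\,\Ha\res L+V^s_L.
\]
Integrating over the lines parallel to $u$ we get, for every Borel set $E$,
\begin{equation}\label{slice}
\int V_L(E)\,dL=V_u(E),\qquad\int V_L^s(E)\,dL\leq V^s(E).
\end{equation}
Let $e=[p,q]\subset L$ with $p,q\notin\Sigma$. Follow $f$ along $e$ and, at each $x\in e\cap\Sigma$, run through $\gamma_x$ in the appropriate direction. This gives a continuous curve from $f(p)$ to $f(q)$ of length $V_L(e)$, which we call the \emph{filled image} of $e$.

\begin{definition}[Grids and geometrical representatives]
Let $\lambda>1$. A \emph{grid} $\Gamma$ in $Q_\lambda$ is the union of $\partial Q_\lambda$ and of finitely many chords of $Q_\lambda$ lying on good lines. We require that no two chords cross at a point of $\Sigma$, and that the endpoints of the chords are distinct and are not corners. The crossing points, the endpoints and the corners are the \emph{vertices} of $\Gamma$, and they divide it into \emph{edges}. The \emph{geometrical representative} $c:\Gamma\to Q_\lambda$ parametrizes the filled image of each edge at constant speed. We call $\Gamma$ \emph{injectifiable} if $c$ is a uniform limit of embeddings $\Gamma\to Q_\lambda$ which are the identity on $\partial Q_\lambda$.
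\end{definition}

Note that $c$ is Lipschitz, equals $f$ at the vertices, is the identity on $\partial Q_\lambda$, and maps the rest of $\Gamma$ into the interior of $Q_\lambda$. Once a finite list of directions is given (repetitions are allowed), lines with these directions are described by their offsets. ``Almost every grid'' refers to the Lebesgue measure on the offsets.

\begin{definition}[No-crossing conditions]\label{defNC}
A filling satisfies the \emph{NCBV condition} if, for every $\lambda>1$ and every finite list of horizontal and vertical directions, almost every grid in $Q_\lambda$ is injectifiable. It satisfies the \emph{NCBV$^{+}$ condition} if this holds for every finite list of arbitrary directions.
\end{definition}

The names are taken from \cite{CKR1,CKR2}. We work in a larger square because $\Sigma$ may contain parts of $\partial Q$. Recall that the \emph{Fr\'echet distance} of two curves is the infimum of their uniform distances over increasing reparametrizations. An embedding may be reparametrized on each edge. So, to prove that $\Gamma$ is injectifiable, it suffices to find embeddings which are close to $c$ in the Fr\'echet distance on each edge. In particular, if $f\in\Hom$, then the filling with $\Sigma=\emptyset$ satisfies NCBV$^+$.

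\begin{example}\label{twist}
Let $f(x)=-x$ for $|x|<1/2$ and $f(x)=x$ otherwise. Let $f_k$ rotate each circle $|x|=s$ by an angle which is $\pi$ for $s\leq\frac12$, is $0$ for $s\geq\frac12+\frac1k$, and is affine in between. Then $f_k\to f$ weakly-$*$. The straight filling of $f$ consists of diameters. The filled images of two horizontal lines at different heights in $(0,1/2)$ thus contain segments which cross transversally, and such a crossing survives small perturbations. So the straight filling is not NCBV. By Corollary~\ref{relax}, the relaxed total variation of $f$ is finite and strictly larger than $|Df|(Q)$.
\end{example}

Definition~\ref{defNC} gives no control on the lengths of the embeddings. We recover it with an arrival grid, a device due to De Philippis and Pratelli \cite{PP}.

\begin{lemma}\label{straighten}
Let $\Gamma$ be an injectifiable grid in $Q_\lambda$ and let $\eps>0$. There is a piecewise linear embedding $\varphi:\Gamma\to Q_\lambda$, equal to the identity on $\partial Q_\lambda$ and with constant speed on each edge, such that
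\[
|\varphi(z)-f(z)|\leq\eps\ \text{ for every vertex }z,\qquad\ell(\varphi|_e)\leq\ell(c|_e)+\eps\ \text{ for every edge }e.
\]
\end{lemma}

\begin{proof}
Let $\Gamma^\circ$ be the union of the chords and $Z$ the set of their crossing points.

\step{1}{Choice of an arrival grid}
Let $\G$ be the union of the lines of a square lattice with side $\eta$, and put
\[
T=\Gamma^\circ\cap c^{-1}(\G),\qquad T'=\{t\in T:\dist(c(t),c(Z))\leq2\eta\}.
\]
Apply the area formula to the two components of $c$, and recall that $|c(\Gamma)|=0$. For almost every translation of $\G$, we see that $T$ is finite, $T$ contains no vertex of $\Gamma$, and $c(T)$ contains no node of $\G$. Moreover, the mean of $\eta\,\#T'$ over the translations is at most
\[
2\int_{\{\dist(c,\,c(Z))\leq2\eta\}}|\partial_\tau c|\,d\Ha.
\]
This tends to $0$ with $\eta$, because $\partial_\tau c=0$ almost everywhere on $c^{-1}(c(Z))$. We fix $\G$ with the above properties and with $2\eta(1+\#T')<\eps/2$ and $2\eta<\dist(c(Z),\partial Q_\lambda)$.

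Mark one point in each component of $\Gamma^\circ\setminus T$. For small $\rho>0$ the discs $D_t=B(c(t),\rho)$, $t\in T$, lie in the interior of $Q_\lambda$, any two of them are equal or disjoint, and each meets $\G$ in a single diameter. Also, their closures do not contain the image under $c$ of any marked point. Choose disjoint closed segments $I_t$ centred at $t$ and containing no vertex, with $c(I_t)\subset D_t$. Let $K_i$ be the components of the complement in $\Gamma^\circ$ of the relative interiors of these segments. Each $K_i$ contains a marked point.

\step{2}{Removal of superfluous crossings}
Consider the piecewise linear embeddings $g:\Gamma\to Q_\lambda$ which are the identity on $\partial Q_\lambda$, meet $\G$ on $\Gamma^\circ$ only in transversal crossings, and satisfy the following:
\begin{enumerate}
\item[($\alpha$)] $g(I_t)\subset D_t$ for all $t\in T$;
\item[($\beta$)] each $g(K_i)$ lies in the same component of $\R^2\setminus\G$ as $c(K_i)$, and is not contained in any $D_t$.
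\end{enumerate}
Such $g$ exist. Indeed, ($\alpha$) and ($\beta$) hold for all maps close to $c$, and an embedding of a graph in the plane can be approximated by piecewise linear embeddings in general position. Choose $g$ with the least number of crossings with $\G$. We claim that each $g(I_t)$ crosses $\G$ at most once.

If not, the arc of some $g(I_t)$ between two consecutive crossings bounds, together with a segment of $\G$, a Jordan domain $\Delta$ in one half of $D_t$. Take such a $\Delta$ which is minimal for inclusion. Suppose that the image of a component $Y$ of $\Gamma^\circ\setminus g^{-1}(\G)$ meets $\Delta$. Then $g(Y)\subset\Delta$, so by ($\beta$) the set $Y$ contains no $K_i$. It is therefore an interval between two consecutive crossings in some $I_s$, and it produces a smaller domain. This is impossible, so $\Delta\cap g(\Gamma)=\emptyset$. We can then push the arc across $\Delta$, to just beyond $\G$. This preserves ($\alpha$) and ($\beta$) and removes two crossings, which proves the claim.

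\step{3}{Redrawing}
The grid $\G$ cuts $Q_\lambda$ into closed rectangles $B$. Each $\partial B$ meets $g(\Gamma^\circ)$ in finitely many points, none of which is a corner. We redraw $g(\Gamma^\circ)$ in each $B$, keeping these points fixed.

If $B\cap g(Z)=\emptyset$, then $g(\Gamma^\circ)\cap B$ consists of disjoint arcs, so their pairs of endpoints do not interlace on $\partial B$. We replace each arc by the segment with the same endpoints. If both endpoints are on one side of $B$, we use instead the two equal sides of an isosceles triangle in $B$, with the same base angle for all such arcs. For a small angle the new arcs are disjoint, and each is at most $1+\rho$ times as long as the distance between its endpoints.

If $B\cap g(Z)\neq\emptyset$, we shrink $g(\Gamma^\circ)\cap B$ towards the centre of $B$ by a homothety of ratio $s$. We then join each point of $g(\Gamma^\circ)\cap\partial B$ to its homothetic image by a radial segment. Each such point is the unique crossing of some $g(I_t)$ with $t\in T'$.

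This defines an embedding $\varphi$, which we parametrize at constant speed on the edges. For $z\in Z$ the points $\varphi(z)$ and $c(z)$ lie in the same rectangle, so $|\varphi(z)-f(z)|\leq2\eta$. Since the crossing of $g(I_t)$ is within $\rho$ of $c(t)$, every edge $e\subset\Gamma^\circ$ satisfies
\[
\ell(\varphi|_e)\leq(1+\rho)\big(\ell(c|_e)+2\rho(\#T+1)\big)+2\eta\,\#T'+s\,\ell(g).
\]
It remains to take $\rho$ small and then, once $g$ is chosen, $s$ small.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Weak-$*$ convergence implies NCBV}

We begin with piecewise affine sequences, for which we prove a localized form of (ii).

\begin{prop}\label{compact}
Let $f_k\in\Hom$ be piecewise affine and converge weakly-$*$ to $f$. Then there are a subsequence and a filling $(\Sigma,\gamma)$ of $f$ satisfying NCBV$^+$, with $\Sigma$ a countable union of rectifiable curves, for which the following holds. If $F$ is admissible and $\mu_F$ is the local weak-$*$ limit of $F(Df_k)\Le$ along a further subsequence, then
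\begin{equation}\label{lower}
\mu_F\geq F(\nabla f)\,\Le+\psi_F(n)\,V^s.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $|Df_k|\Le$ converges locally weakly-$*$ to a measure $\mu$. As $f_k$ is a homeomorphism, $\diam f_k(B(x,r))\leq\ell(f_k|_{\partial B(x,s)})$ for $s>r$. Averaging over $s\in(r,2r)$ gives
\begin{equation}\label{osc}
\limsup_{k\to\infty}\diam f_k(B(x,r))\leq r^{-1}\mu\big(\overline B(x,2r)\big).
\end{equation}

\step{1}{The set $\Sigma$}
For $i=1,2$ and $|t|<1$, the set $\{x\in Q:f_k^i(x)=t\}$ is the preimage of a segment, hence an arc. For every interval $I\subset(-1,1)$ with rational endpoints, the coarea formula gives a level $t\in I$ for which this arc has length at most $\Ha(I)^{-1}\int_Q|Df_k|$. Call the arc $\Lambda_{k,i,I}$. Passing to a subsequence, we may assume that for all $i$ and $I$ the arcs $\Lambda_{k,i,I}$, parametrized at constant speed, converge uniformly to a Lipschitz curve $\Lambda_{i,I}$. Let $\Sigma$ be the union of $\partial Q$ and of all these curves. We claim that
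\begin{equation}\label{off}
\lim_{r\to0}\limsup_{k\to\infty}\diam f_k(B(x,r))=0\qquad\text{for every }x\notin\Sigma.
\end{equation}
This is clear outside $Q$. If it fails at an interior point $x$ of $Q$, then there are $k_j\to\infty$ and $r_j\to0$ for which the connected sets $f_{k_j}(B(x,r_j))$ have diameters bounded from below. So there are $i$ and $I$ such that $f_{k_j}^i(B(x,r_j))\supset I$ for infinitely many $j$. For these $j$ the arc $\Lambda_{k_j,i,I}$ meets $B(x,r_j)$, whence $x\in\Lambda_{i,I}\subset\Sigma$.

By \eqref{off} and the $L^1$ convergence, at every $x\notin\Sigma$ the map $f$ has an approximate limit and $f_k(x)\to f(x)$. In particular $J_f\subset\Sigma$.

\step{2}{Behaviour on the two sides of $\Sigma$}
Fix a Borel unit normal $\nu$ to $\Sigma$. Let $\theta$ be the density of the absolutely continuous part of $\mu$ with respect to $\Ha\res\Sigma$, so that $\int_\Sigma\theta\,d\Ha<\infty$. Apply the Besicovitch differentiation theorem and the existence of approximate tangents to each of the curves forming $\Sigma$. We find that, for $\Ha$-almost every $x\in\Sigma$,
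\begin{equation}\label{blow}
r^{-1}\mu(x+r\,\cdot\,)\overset{*}{\rightharpoonup}\theta(x)\,\Ha\res\nu(x)^\perp\qquad\text{as }r\to0.
\end{equation}
Also, for $\Ha$-almost every $x\in\Sigma$, the traces $f^\pm(x)$ are the approximate limits of $f$ in the two half-planes. From now on we consider only points of $\Sigma$ with these two properties. By \eqref{osc} and \eqref{blow},
\begin{equation}\label{on}
\lim_{r\to0}\limsup_{k\to\infty}\diam f_k(B(x,r))\leq4\theta(x).
\end{equation}
Furthermore, for compact sets $K^\pm\subset\{y:\pm y\cdot\nu(x)>0\}$,
\begin{equation}\label{sides}
\lim_{r\to0}\limsup_{k\to\infty}\sup_{x+rK^\pm}|f_k-f^\pm(x)|=0.
\end{equation}
To see this, cover $K^\pm$ by finitely many discs $B$ whose closed doubles lie in the same open half-plane. Let $k\to\infty$ and then $r\to0$. The diameter of $f_k(x+rB)$ tends to $0$ by \eqref{osc} and \eqref{blow}, and the mean of $f_k$ over $x+rB$ tends to $f^\pm(x)$.

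\step{3}{The curves $\gamma_x$}
For $z\in\R^2$, $|\omega|=1$, $r>0$ and $0<\delta<1/4$ consider the rectangle
\[
S=S(z,\omega,r,\delta)=\{z+s\omega+t\omega^\perp:|s|\leq\delta r,\ |t|\leq r\},
\]
and let $S^\pm$ be its sides $s=\pm\delta r$. Only countably many lines meet $\Sigma$ in positive $\Ha$ measure. So we can fix a countable family $\mathcal S$ of rectangles, with a dense set of parameters, such that $\Ha(\Sigma\cap\partial S)=0$ for all $S\in\mathcal S$.

Let $\beta_{k,S}:[0,1]\to f_k(S)$ be a shortest path in the polygon $f_k(S)$ from $f_k(S^-)$ to $f_k(S^+)$, parametrized at constant speed. It is a simple arc, and only its endpoints lie on $f_k(S^\pm)$. The image of any segment in $S$ from $S^-$ to $S^+$ is at least as long. Integrating over such segments parallel to a vector $v$ with $|v|\leq1$ and $v\cdot\omega>0$, we get
\begin{equation}\label{cross}
2r\,(v\cdot\omega-2\delta)\,\ell(\beta_{k,S})\leq\int_S|Df_k\,v|\,dx.
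\end{equation}
With $v=\omega$ this shows that the $\beta_{k,S}$ are equi-Lipschitz for fixed $S$. We pass to a subsequence, for the last time, so that $\beta_{k,S}\to\beta_S$ uniformly for every $S\in\mathcal S$.

Let us say that $S=S(z,\omega,r,\delta)\in\mathcal S$ is \emph{$j$-adapted} to $x\in\Sigma$ if
\[
\max\{r,\delta,|\omega-\nu(x)|\}<\frac1j,\qquad|z-x|<\frac{\delta r}4,\qquad\limsup_{k\to\infty}\sup_{S^\pm}|f_k-f^\pm(x)|<\frac1j.
\]
Such rectangles exist. Indeed, fix $\delta<\min\{1/j,1/4\}$, apply \eqref{sides} with $K^\pm=\{y:|y|\leq2,\ \pm y\cdot\nu(x)\geq\delta/2\}$ to choose $r$, and take $S\in\mathcal S$ with parameters close to $(x,\nu(x),r,\delta)$. Let $S_j(x)=S(z_j,\omega_j,r_j,\delta_j)$ be the first $j$-adapted rectangle in a fixed enumeration of $\mathcal S$. This choice is Borel in $x$, and
\begin{equation}\label{inside}
x\in\operatorname{int}S_j(x),\qquad S_j(x)\subset B\big(x,(1+2\delta_j)r_j\big).
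\end{equation}
By \eqref{cross} with $v=\omega_j$, the curve $\beta_{S_j(x)}$ has Lipschitz constant at most $\mu(S_j(x))/(2r_j(1-2\delta_j))$. By \eqref{blow} and \eqref{inside}, the upper limit of these numbers is at most $\theta(x)$. So the sequence $\beta_{S_j(x)}$ is relatively compact in $C([0,1],\R^2)$.

We let $\gamma_x$ be the limit of a subsequence, selected in a Borel way as follows. For each $i$ fix a countable cover of $C([0,1],\R^2)$ by balls of radius $2^{-i}$. Successively for $i=1,2,\dots$, keep the terms in the first ball of the $i$-th cover which contains infinitely many of the terms kept so far. Then take a diagonal subsequence, which we still denote by $S_j(x)$.

The curve $\gamma_x$ joins $f^-(x)$ to $f^+(x)$. It lies in $Q$, because $f_k(S)\subset Q\cup S$. Finally $\ell(\gamma_x)\leq\theta(x)$. Hence $(\Sigma,\gamma)$ is a filling.

\step{4}{The lower bound}
We may assume that $F$ is normalized. Fix $x\in\Sigma$ with $\psi_F(\nu(x))>0$, and let $v$ be given by Lemma~\ref{integrand}(b) for $\nu(x)$. Write $S_j=S_j(x)$. For large $j$ we have $f_k(S_j)\subset Q_2$, so
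\[
\int_{S_j}|\det Df_k|^{1/2}\,dx\leq\big(|S_j|\,|f_k(S_j)|\big)^{1/2}\leq8r_j\delta_j^{1/2}.
\]
Integrate the inequality of Lemma~\ref{integrand}(b) over $S_j$, use \eqref{cross}, and let $k\to\infty$. This gives
\[
2r_j(v\cdot\omega_j-2\delta_j)\,\ell(\beta_{S_j})\leq\mu_F(S_j)+\eta\,\mu(S_j)+16r_j\delta_j^{1/2}+4C_\eta\delta_jr_j^2.
\]
Divide by $2r_j$, and let $j\to\infty$ and then $\eta\to0$. By \eqref{inside} and the lower semicontinuity of length,
\[
\psi_F(\nu(x))\,\ell(\gamma_x)\leq\limsup_{r\to0}\frac{\mu_F(B(x,r))}{2r}.
\]
By \cite[Theorem 2.56]{AFP} it follows that $\mu_F\geq\psi_F(\nu)\ell(\gamma_x)\Ha\res\Sigma$. Theorem~\ref{ADM}, applied on all discs, and the Besicovitch covering theorem give $\mu_F\geq F(\nabla f)\Le+\psi_F(n)|D^cf|$. The two lower bounds are mutually singular, so \eqref{lower} follows.

\step{5}{The no-crossing condition}
Fix $\lambda>1$ and a list of directions. By the area formula, almost every grid $\Gamma$ has the following properties. Steps 2 and 3 apply at all points of $\Gamma\cap\Sigma$, the sum $\sum_{x\in\Gamma\cap\Sigma}\theta(x)$ is finite, and $\Gamma\cap\Sigma\cap\partial S=\emptyset$ for all $S\in\mathcal S$. We show that such a grid is injectifiable. Let $\sigma>0$ and consider the finite set
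\[
X=\{x\in\Gamma\cap\Sigma:\theta(x)\geq\sigma\}.
\]

Let $x\in X$. It lies on exactly one line $L$ of $\Gamma$, and $L$ is transversal to $\nu(x)^\perp$. We take $S_x=S_j(x)$ with $j>1/\sigma$ so large that
\begin{itemize}
\item the rectangles $S_x$, $x\in X$, are disjoint and lie in the interior of $Q_\lambda$;
\item $\Gamma\cap S_x=[p^-,p^+]\subset L$, where $p^\pm\in S_x^\pm$, and this segment contains no vertex;
\item $V_L(S_x\setminus\{x\})<\sigma$ and $\|\beta_{S_x}-\gamma_x\|_\infty<\sigma$.
\end{itemize}
Go along $f_k(S_x^-)$ from $f_k(p^-)$ to $\beta_{k,S_x}(0)$, follow $\beta_{k,S_x}$, and go along $f_k(S_x^+)$ to $f_k(p^+)$. This is a simple arc in the closed topological disc $f_k(S_x)$. Moving it by less than $\sigma$, with its endpoints fixed, we obtain a simple arc whose other points are interior to $f_k(S_x)$. Let $g_k$ parametrize this arc on $[p^-,p^+]$, and put $g_k=f_k$ on $\Gamma\setminus\bigcup_{x\in X}S_x$. Since $f_k$ is injective, $g_k$ is an embedding of $\Gamma$ into $Q_\lambda$. It is the identity on $\partial Q_\lambda$.

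We compare $g_k$ with $c$ for large $k$, and write $C$ for absolute constants. The sets $f_k(S_x^\pm)$ are within $\sigma$ of $f^\pm(x)$, and $\|\beta_{k,S_x}-\gamma_x\|_\infty<\sigma$. So $g_k|_{[p^-,p^+]}$ is within Fr\'echet distance $C\sigma$ of $\gamma_x$. The same is true of the filled image of $[p^-,p^+]$.

Now let $y$ be a point of a chord, not interior to any $S_x$. Either $y\notin\Sigma$ or $\ell(\gamma_y)\leq\theta(y)<\sigma$. By \eqref{off} and \eqref{on}, $y$ has a neighbourhood $U$ with $\limsup_k\diam f_k(U)<4\sigma$ and with $V_L(U)<\sigma$ for each line $L$ of $\Gamma$ meeting $U$. By compactness, we can cut the parts of the edges outside the rectangles into finitely many segments $[p,q]$, each contained in one such $U$. We may take $p,q\notin\Sigma$, since the chords meet $\Sigma$ in a countable set. As $f_k(p)\to f(p)$, both $f_k([p,q])$ and the filled image of $[p,q]$ lie in $B(f(p),C\sigma)$ for large $k$.

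Putting the pieces together, the Fr\'echet distance between $g_k$ and $c$ is at most $C\sigma$ on each edge. Since $\sigma$ is arbitrary, $\Gamma$ is injectifiable.
\end{proof}

\subsection{Approximation of NCBV fillings}

\begin{prop}\label{approx}
Let $(\Sigma,\gamma)$ be a filling of $f\in\B$.
\begin{enumerate}
\item[(a)] If it satisfies NCBV, then there are piecewise affine $h_k\in\Hom$ converging weakly-$*$ to $f$ such that, for $i=1,2$, every local weak-$*$ limit of a subsequence of $|Dh_k\,e_i|\Le$ is at most $V_{e_i}$.
\item[(b)] If it satisfies NCBV$^+$, then there are piecewise affine $h_k\in\Hom$ converging weakly-$*$ to $f$ such that $Dh_k\to\nabla f$ in measure and $E_F(h_k)\leq E_F(f,\gamma)+1/k$ for all normalized $F$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a) let $\D=\{\pm e_1,\pm e_2\}$. In case (b) let $\D$ be a countable dense set of unit vectors which contains $e_1$ and is invariant under rotation by $\pi/2$. Fix $\eps\in(0,1)$ and $\lambda\in(1,1+\eps)$. The constants $C$ depend only on $f$ and the filling.

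\step{1}{Choice of a starting grid}
Choose $\kappa\in(0,\eps)$ such that $\int_W(1+|\nabla f|)<\eps$ whenever $W\subset Q_2$ and $|W|<\kappa$. Choose $m\geq1$ with $|\{x\in Q_2:\nabla f(x)\notin\M_m\}|<\kappa/2$. Let $\delta_0$ be given by Lemma~\ref{affine} for $m$ and $\eps$, and take $\delta\in(0,\eps)$ with
\begin{equation}\label{delta}
2\delta+2\sqrt{12m\delta}\leq\delta_0.
\end{equation}
Let $N$ be large and $r=2\lambda/N$. We form a random grid $\Gamma_0$ in $Q_\lambda$ with $N-1$ vertical and $N-1$ horizontal chords. Their offsets are independent, and the $i$-th offset of each family is uniformly distributed in the interval of length $r/2$ centred at $-\lambda+ir$. The grid determines $N^2$ open rectangles with side lengths in $[r/2,3r/2]$, which we call \emph{cells}. The lower left corner of a cell $R$ is denoted by $z_R$.

Let $I$ be a segment with direction $\tau$ on a good line $L$, with endpoints outside $\Sigma$. For $b\in\R^2$ put
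\[
d(I,b)=\int_I|\nabla f\,\tau-b|\,d\Ha+V^s_L(I).
\]
We call a cell $R$ \emph{regular} if there is $A_R\in\M_m$ such that
\begin{equation}\label{regular}
\int_R\big(|\nabla f-A_R|+|f-f(z_R)|\big)\,dx\leq\delta r^2,\qquad\sum_{I\text{ side of }R}d(I,A_R\tau)\leq\delta r.
\end{equation}
Let $W$ be the union of the other cells.

Let $x$ be an interior point of $Q_\lambda$ which is a Lebesgue point of $f$ and $\nabla f$, at which $V^s$ has zero density with respect to $\Le$, and such that $A=\nabla f(x)\in\M_m$. The cell $R$ containing $x$ lies in $B=B(x,3r)$. As $N\to\infty$ we have $\int_R(|\nabla f-A|+|f-f(x)|)=o(r^2)$. By Fubini's theorem and \eqref{slice}, the expected values satisfy
\begin{align*}
\mathbb E\,|f(z_R)-f(x)|&\leq\frac4{r^2}\int_B|f-f(x)|\,dy=o(1),\\
\mathbb E\sum_Id(I,A\tau)&\leq\frac4r\Big(\int_B|\nabla f-A|\,dy+V^s(B)\Big)=o(r).
\end{align*}
So the probability that $x\in W$ tends to $0$. By dominated convergence, $\mathbb E|W|<\kappa$ for large $N$, and then $|W|<\kappa$ with positive probability. Also, by Fubini's theorem and the countability of $\D$, almost surely $\Gamma_0$ has the following property: for every finite list of directions in $\D$, adding almost any chords with these directions gives an injectifiable grid. We fix $\Gamma_0$ with this property, with $|W|<\kappa$, and with $N$ so large that $mr<\eps$.

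To each cell we assign an orthonormal basis $v_R,w_R\in\D$. In case (a) it is $e_1,e_2$. In case (b) we use Lusin's theorem to find, before fixing $N$, a compact set $K$ on which $n$ is continuous and with $V^s(\R^2\setminus K)<\eps$. For large $N$ we can then choose $v_R$ within $\eps$ of all values of $n$ on $K\cap R$. Thus, in case (b),
\begin{equation}\label{lusin}
\sum_R\int_R|n-v_R|\,dV^s\leq C\eps.
\end{equation}

\step{2}{Choice of guidelines}
Let $\ell_R$ be the length of the filled image of $\partial R$. Choose $\rho>0$ with $\rho(\ell_R+1)<\eps/(4N^2)$ for all cells. For each cell $R$ and each $u\in\{v_R,w_R\}$, cut $R$ by lines parallel to $u$ into strips $J$ of widths $\rho_J\leq\rho$. By \eqref{slice}, the lines $L$ parallel to $u$ which pass through the interior of $J$ and satisfy
\begin{equation}\label{guide}
\rho_J\,V_L(R)\leq V_u(J)
\end{equation}
form a set of positive measure. Here $J$ is taken to be an open subset of $R$. So we can choose one such line $L_J$ for every strip, in such a way that $\Gamma_0$ and all these \emph{guidelines} form an injectifiable grid $\Gamma$. Let $M$ be the number of edges of $\Gamma$.

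\step{3}{The map on the grid}
Let $\varphi:\Gamma\to Q_\lambda$ be given by Lemma~\ref{straighten} with error $\eps_1$, where
\[
M\eps_1\leq\min\Big\{\frac{\delta r}2,\ \frac{\eps}{12N^2}\Big\}.
\]
Consider an edge $e$ of length $l$ and direction $\tau$, and a vector $b$. Put $d_e=d(e,b)+2\eps_1$. The length of $\varphi|_e$ is at most $|b|l+d_e$, and $|\int_e\partial_\tau\varphi-lb|\leq d_e$. Since $\varphi$ has constant speed on $e$,
\[
\int_e|\partial_\tau\varphi-b|^2\leq\frac{(|b|l+d_e)^2}l-2\big(|b|^2l-|b|d_e\big)+|b|^2l=4|b|d_e+\frac{d_e^2}l.
\]
Hence $\int_e|\partial_\tau\varphi-b|\leq d_e+2\sqrt{|b|\,l\,d_e}$. Let $R$ be a regular cell, and sum this inequality over the edges in $\partial R$ with $b=A_R\tau$. We have $|b|\leq m$, $\sum l\leq6r$ and $\sum d_e\leq2\delta r$. So the Cauchy--Schwarz inequality and \eqref{delta} give
\begin{equation}\label{bdry}
\int_{\partial R}|\partial_\tau\varphi-A_R\tau|\,d\Ha\leq\delta_0r.
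\end{equation}
Moreover $\ell(\varphi|_{\partial R})\leq6mr+2\delta r\leq C\eps$ for regular $R$.

\step{4}{Upper bounds on geodesics}
Let $R$ be any cell and $P$ the closed polygon bounded by $\varphi(\partial R)$. By the Schoenflies theorem and Lemma~\ref{glue}, $\varphi$ extends to a homeomorphism of $Q_\lambda$. Therefore $\varphi(\Gamma\cap\overline R)\subset P$.

Let $u\in\{v_R,w_R\}$ and let $[p_t,q_t]$ be a chord of $R$ parallel to $u$ which passes through a strip $J$. Join $p_t$ to $q_t$ by going along $\partial R\cap\overline J$ to the guideline $L_J$, along $L_J$ across $R$, and along $\partial R\cap\overline J$ again. The image of this path lies in $P$, so
\[
d_P\big(\varphi(p_t),\varphi(q_t)\big)\leq V_{L_J}(R)+M\eps_1+\ell\big(\varphi|_{\partial R\cap\overline J}\big).
\]
We integrate in $t$, sum over $J$ and use \eqref{guide}. As $\sum_J\rho_J\leq3r$ and $r\leq1$, we get
\[
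\Psi_u(\varphi|_{\partial R})\leq V_u(R)+3M\eps_1+\rho(\ell_R+M\eps_1)\leq V_u(R)+\frac\eps{2N^2}.
\]
By Theorem~\ref{minext}, $\varphi|_{\partial R}$ has a piecewise affine homeomorphic extension $h$ with
\begin{equation}\label{directional}
\int_R|Dh\,u|\,dx\leq V_u(R)+\frac\eps{N^2}\qquad\text{for }u=v_R\text{ and }u=w_R.
\end{equation}

\step{5}{Extension and energy estimates}
In case (a) we use this extension in every cell. In case (b) we use it in the cells of $W$, while in the regular cells we use \eqref{bdry} and Lemma~\ref{affine}. In both cases Lemma~\ref{glue}, applied to $\Gamma_0$, shows that we obtain a piecewise affine homeomorphism $h$ of $Q_\lambda$ which is the identity on the boundary. We extend it by the identity to $\R^2$ and put $\hat h(x)=\lambda^{-1}h(\lambda x)$, so that $\hat h\in\Hom$.

If $R$ is regular, then $h(R)$ lies in the convex hull of $\varphi(\partial R)$, and so $|h-f(z_R)|\leq C\eps$ on $R$. Together with \eqref{regular} and $|W|<\eps$ this gives $\|h-f\|_{L^1}\leq C\eps$. Hence $\hat h\to f$ in $L^1$ as $\eps\to0$.

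Consider case (a). The errors in \eqref{directional} add up to $\eps$, and the cells have diameter at most $3\eps$. So for every continuous $\zeta\geq0$ with compact support,
\[
\limsup_{\eps\to0}\int\zeta\,|Dh\,e_i|\,dx\leq\int\zeta\,dV_{e_i}.
\]
The same holds for $\hat h$, because $\lambda\to1$. This proves (a).

Consider case (b). By Lemma~\ref{affine} and \eqref{regular},
\begin{equation}\label{regsum}
\int_{Q_\lambda\setminus W}|Dh-\nabla f|\,dx\leq(\eps+\delta)r^2N^2\leq C\eps.
\end{equation}
It follows that $D\hat h\to\nabla f$ in measure as $\eps\to0$. Let $F$ be normalized and let $R\subset W$ be a cell. We have $\psi_F(v_R)\leq\psi_F(n)+|n-v_R|$ and $|n\cdot w_R|\leq|n-v_R|$. Therefore Lemma~\ref{integrand}(a) and \eqref{directional} give
\begin{align*}
\int_RF(Dh)\,dx&\leq|R|+\psi_F(v_R)V_{v_R}(R)+V_{w_R}(R)+\frac{2\eps}{N^2}\\
&\leq\int_R(1+2|\nabla f|)\,dx+\int_R\big(\psi_F(n)+2|n-v_R|\big)\,dV^s+\frac{2\eps}{N^2}.
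\end{align*}
We sum over these cells, using \eqref{lusin} and the choice of $\kappa$, and we use \eqref{regsum} on the regular cells. Recalling \eqref{energy2} and $F\geq0$, we conclude that
\[
E_F(\hat h)=\lambda^{-2}\int_{Q_\lambda}F(Dh)\,dx\leq\int_{Q_\lambda}F(\nabla f)\,dx+\int_Q\psi_F(n)\,dV^s+C\eps\leq E_F(f,\gamma)+C\eps,
\]
with $C$ independent of $F$. The choice $F(\xi)=|\xi|$ shows that the total variations are bounded. This proves (b).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (ii). The empty filling of $f_k$ satisfies NCBV$^+$. So Proposition~\ref{approx}(b) gives piecewise affine $h_k\in\Hom$ such that
\begin{equation}\label{replace}
\|h_k-f_k\|_{L^1}\leq\frac1k,\qquad E_F(h_k)\leq E_F(f_k)+\frac1k\quad\text{for all normalized }F.
\end{equation}
(The possibility of such approximations for a single $BV$ homeomorphism is also known from \cite{PR2}.) Then $h_k\to f$ weakly-$*$, and Proposition~\ref{compact} gives a subsequence and a filling satisfying NCBV$^+$, hence NCBV. Given a normalized $F$, take a further subsequence along which $E_F(h_k)$ tends to its lower limit and $F(Dh_k)\Le$ converges to a measure $\mu_F$. All $h_k$ are the identity outside $Q$, so this lower limit is $\mu_F(Q)$. By \eqref{lower} and \eqref{energy2} it is at least $E_F(f,\gamma)$, and (ii) follows from \eqref{replace}.

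To prove (i), apply Proposition~\ref{compact} to the sequence given by Proposition~\ref{approx}(a). We get a second filling $(\tilde\Sigma,\tilde\gamma)$ of $f$, with normal $\tilde\nu$, which satisfies NCBV$^+$. By \eqref{lower} for the integrands $|\xi e_i|$,
\[
|\tilde\nu\cdot e_i|\,\ell(\tilde\gamma_x)\,\Ha\res\tilde\Sigma\leq V_{e_i}\res\tilde\Sigma=|\nu\cdot e_i|\,\ell(\gamma_x)\,\Ha\res(\Sigma\cap\tilde\Sigma),\qquad i=1,2,
\]
where $V_{e_i}$ refers to the original filling. We have $\tilde\nu=\pm\nu$ at $\Ha$-almost every point of $\Sigma\cap\tilde\Sigma$. So, up to $\Ha$-null sets, $\ell(\tilde\gamma_x)\leq\ell(\gamma_x)$ on $\tilde\Sigma\cap\Sigma$ and $\ell(\tilde\gamma_x)=0$ on $\tilde\Sigma\setminus\Sigma$. Consequently $E_F(f,\tilde\gamma)\leq E_F(f,\gamma)$ for every admissible $F$.

Now let $h_k$ be given by Proposition~\ref{approx}(b) for $(\tilde\Sigma,\tilde\gamma)$. By \cite[Theorem 1.1]{HP} there are diffeomorphisms $f_k$ with $\|f_k-h_k\|_{W^{1,1}(Q)}\leq1/k$. Admissible integrands are Lipschitz, so a subsequence along which $Df_k\to\nabla f$ almost everywhere has all the required properties.
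\end{proof}

\begin{proof}[Proof of Corollary \ref{relax}]
By Theorem~\ref{main}(i), the infimum is at most $E_F(f,\gamma)$ for every NCBV filling, even if only diffeomorphisms are allowed. If the infimum is finite, a diagonal argument gives $f_k\to f$ in $L^1$ such that $E_F(f_k)$ converges to it. By coercivity $f_k\to f$ weakly-$*$. Theorem~\ref{main}(ii) then gives an NCBV filling whose energy does not exceed the infimum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strict}]
Assume (a) and let $f_k$ be given by Theorem~\ref{main}(i) for the straight filling. Since $E_F(f,\gamma)\geq E_F(f)$ for every filling, Theorem~\ref{main}(ii), applied to subsequences, shows that $E_F(f_k)\to E_F(f)$ for every admissible $F$. This gives (b). For $F(\xi)=|\xi|$ it gives strict convergence, so that $|Df_k|\overset{*}{\rightharpoonup}|Df|$ and (d) holds. Clearly (b) implies (c).

Suppose that an NCBV filling satisfies
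\begin{equation}\label{tight}
\ell(\gamma_x)=|f^+(x)-f^-(x)|\qquad\text{for $\Ha$-almost every }x\in\Sigma.
\end{equation}
Then on almost every grid it has the same geometrical representative as the straight filling, and (a) holds. If (c) holds, then \eqref{tight} follows from Theorem~\ref{main}(ii) and \eqref{energy}.

Finally assume (d). The approximations of a fixed $f_k$ given by Proposition~\ref{approx}(b) converge to it strictly. So in \eqref{replace} we may also require that $|Dh_k|\overset{*}{\rightharpoonup}\mu$. Let $(\Sigma,\gamma)$ be the filling given by Proposition~\ref{compact} for the sequence $h_k$. The measure $\mu-|Df|$ is non-negative and vanishes on the countably many curves which form $\Sigma$. Hence \eqref{lower} with $F(\xi)=|\xi|$ yields
\[
\int_\Sigma\ell(\gamma_x)\,d\Ha\leq\mu(\Sigma)=|Df|(\Sigma)=\int_\Sigma|f^+-f^-|\,d\Ha,
\]
which implies \eqref{tight}.
\end{proof}

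\end{document}
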